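\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Observation}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EPTsum}{\mathsf{EPT\text{-}sum}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{Minimum Average Search Time in Trees:\\ A Near-Linear Approximation Scheme and Strong NP-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The EPT-sum of a tree measures the least average cost of locating a hidden vertex by edge queries. It is also Dasgupta's objective for hierarchical clustering. The best known approximation ratio on vertex-weighted trees is 1.5, proved by Høgemo for the balanced cut algorithm. Whether the problem is NP-hard on unweighted trees has been open.

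We give a deterministic $(1+\eps)$-approximation that runs in time $2^{O(1/\eps^3)}n\log n$ on trees with arbitrary weights on both vertices and edges. We also prove that computing EPT-sum is NP-hard on unweighted trees of diameter six, so there is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The approximation scheme extends to vertex queries and to graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

Binary search locates a vertex of a path by asking on which side of a chosen edge it lies. The same question can be asked about an edge of any tree, and this models searching in a partial order whose Hasse diagram is a rooted tree. When the frequency of each target is known, one wants a strategy of small average cost. On paths, dynamic programming finds an optimal one. On general trees, Laber and Molinaro~\cite{LM11} gave a constant-factor approximation. Cicalese, Jacobs, Laber and Molinaro~\cite{CJLM11} proved NP-hardness for exponentially large weights, and gave a fully polynomial approximation scheme (FPTAS) for trees of bounded degree.

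\subsection{EPT-sum and its Approximation}

A search strategy is described by an \emph{edge partition tree} (EPT), whose internal nodes are the queried edges and whose leaves are the targets. Vertex weights represent frequencies and edge weights represent query costs. The total cost of the best strategy is called the \emph{EPT-sum}~\cite{HBBPT21}.

For unit edge weights, the standard method is the \emph{balanced cut algorithm}, which always queries the edge that divides the remaining weight most evenly. Its ratio was bounded by 2 in~\cite{CJLM11}, by 1.62 in~\cite{CJLM14}, and finally by 1.5 by Høgemo~\cite{Hog24}, who also gave an $O(n\log n)$ implementation. The last bound is tight for this algorithm. To our knowledge, no polynomial-time algorithm with a better ratio was known; see the account in~\cite{Szy26}.

We lower the ratio from 1.5 to $1+\eps$, keep the running time $O(n\log n)$ for every fixed $\eps>0$, and allow arbitrary edge weights as well (Theorem~\ref{thm:scheme}). One would next hope for an FPTAS, or for an exact algorithm on unweighted trees. The complexity of the unweighted case was left open in~\cite{HBBPT21} and again in~\cite{Hog24}. We show that it is NP-hard (Theorem~\ref{thm:hard}), which rules out both unless $\mathrm{P}=\mathrm{NP}$.

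The scheme builds on several earlier ideas. Charikar and Chatziafratis~\cite{CC17} and Szyfelbein~\cite{Szy26} view a solution as a nested family of separators, one for each weight threshold. Szyfelbein approximates one such separator at a time. We optimize a whole window of thresholds at once, and place the windows by the shifting argument that Sitters~\cite{Sit14} used for minimum latency problems. Each window is solved by a dynamic program with trimmed tables, in the tradition of~\cite{IK75,Lam14}, over a tree contraction as in~\cite{AHLT05}.

\subsection{Consequences for Hierarchical Clustering}

With unit vertex weights, EPT-sum is the clustering objective of Dasgupta~\cite{Das16}; see~\cite{HBBPT21}. Recursive use of exact sparsest cuts gives a constant ratio~\cite{CC17}, which Cohen-Addad et al.~\cite{CKMM19} bound by $27/4$. For a variant with pairwise demands, Szyfelbein and Dereniowski~\cite{SD26} obtain the ratio $4e/(e-1)$ on trees. Our results show that Dasgupta's objective is NP-hard already on unweighted trees, and that it has an approximation scheme on weighted graphs of bounded treewidth (Corollary~\ref{cor:tw}).

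\subsection{Related Parameters}

Minimizing the height of an EPT is the edge ranking problem, which takes linear time on trees~\cite{LY01}. Thus, on unweighted trees, average search time is NP-hard to optimize although worst-case search time is easy.

Querying vertices instead of edges leads to \emph{vertex partition trees} (VPTs). With unit query costs, the average search time on trees has a PTAS~\cite{BK22} and even an FPTAS~\cite{Ber24}. With arbitrary query costs, the best ratio we know of is $4+\eps$~\cite{Szy26}. Corollary~\ref{cor:vpt} improves it to $1+\eps$.

\subsection{Organization}

Section~2 contains the definitions, a description of EPTs by edge labels, and a contraction procedure. Section~3 gives the approximation scheme, and Section~4 the hardness proof. Section~5 lists the questions that remain.

\section{Preliminaries}

\subsection{Basic Notions}

The input is a connected graph $G$ with $n\ge2$ vertices, rational vertex weights $w_v\ge0$ and rational edge weights $x_e\ge0$. It is \emph{unweighted} if all weights are 1. The \emph{weight} of a subgraph is the total weight of its vertices.

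For an edge set $F$, let $V(F)$ be the set of ends of its edges. The \emph{components of $F$} are the components of the graph $(V(F),F)$. In particular, each of them contains an edge.

Running times count arithmetic operations, including powers and rounded logarithms. For fixed $\eps$, all numbers that occur have polynomial bit length.

\subsection{Edge Partition Trees}

\begin{definition}[EPT and EPT-sum]
The only EPT of a one-vertex graph is that vertex. An EPT of a larger connected graph $G$ has an edge $e$ as its root, and has one subtree for each component of the graph $G\setminus e$, which is an EPT of that component. Write $w(T[e])$ for the total weight of the leaves below the node $e$ of an EPT $T$. The \emph{cost} of $T$ is
\[
\EPTsum(G,T)=\sum_{e\in E(G)}x_e\,w(T[e]),
\]
and $\EPTsum(G)$ is the minimum cost of an EPT of $G$.
\end{definition}

With unit edge weights, the cost is the weighted sum of the depths of the leaves. Every ordering of the edges defines an EPT, obtained by cutting the edges in that order. It can be built by processing the order backwards with a union--find structure.

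Høgemo~\cite{Hog24} asks whether the greedy approach keeps its ratio in the presence of edge weights. When both kinds of weights are present, the natural greedy rule has no constant ratio.

\begin{remark}\label{obs:greedy}
Recursively cutting the edge $e$ that minimizes $x_e/(w(A)w(B))$, where $A$ and $B$ are the two sides of $e$, has approximation ratio $\Omega(n)$ on paths.
\end{remark}
\begin{proof}
Put $\rho=1/(8n)$. On the path $v_1\dots v_n$, give $v_i$ weight $\rho^i$ for $i<n$, give $v_n$ weight 1, and give the edge $v_iv_{i+1}$ weight $1+i/n$. On the subpath $v_j\dots v_n$, every product $w(A)w(B)$ lies between $\rho^j$ and $\rho^j/(1-\rho)^2$. Successive edge weights grow by a factor of at least $1+1/(2n)>(1-\rho)^{-2}$. So the rule always cuts the first edge, at a total cost of at least $n-1$. Any EPT that starts with the last edge costs at most $(2+2n\rho)/(1-\rho)<3$.
\end{proof}

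\subsection{EPT-sum and Edge Labelings}

Fix a number $\theta>1$. The label of an edge will record, on a logarithmic scale, the weight of the part in which that edge is cut.

\begin{definition}[Labeling]
A \emph{labeling} of an edge set is a map $h$ from it to $\mathbb Z\cup\{-\infty\}$. We write $\{h\le j\}$ for the set of edges with label at most $j$, and put $\price(h)=\sum_e x_e\theta^{h(e)}$, where $\theta^{-\infty}=0$.
\end{definition}

\begin{lemma}\label{lem:labels}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] There is a labeling $h^*$ of $E(G)$ with $\price(h^*)\le\theta\cdot\EPTsum(G)$ such that, for every integer $j$, each component of $\{h^*\le j\}$ has weight at most $\theta^j$.
\item[(b)] Let $h$ be a labeling of $E(G)$ such that, for every integer $j$, each component of $\{h\le j\}$ has weight at most $\theta^{j+1}$. Then cutting the edges in order of non-increasing label gives an EPT of cost at most $\theta\cdot\price(h)$.
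\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take an optimal EPT $T^*$ and put $h^*(e)=\lceil\log_\theta w(T^*[e])\rceil$, with $\log_\theta0=-\infty$. The bound on the price is immediate. A component $K$ of $\{h^*\le j\}$ stays within one part until $T^*$ first cuts an edge $e$ of $K$. Hence its weight is at most $w(T^*[e])\le\theta^j$.

(b) The part in which $e$ is cut is connected, and all its edges have label at most $h(e)$. Its weight is therefore at most $\theta^{j+1}$ for every integer $j\ge h(e)$, and so at most $\theta\cdot\theta^{h(e)}$.
\end{proof}

\subsection{A Fast Contraction Procedure}

Let $C$ be a set of edges of a graph $S$. Its \emph{boundary} is $\partial C=V(C)\cap V(E(S)\setminus C)$. The other vertices of $V(C)$ are \emph{interior}, and $w^\circ(C)$ denotes their total weight.

\begin{definition}[Contraction]
A \emph{contraction of width $\omega$} of $S$ is a sequence $P_0,\dots,P_r$ of partitions of $E(S)$, with empty parts allowed, such that:
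\begin{itemize}
\item each part of $P_0$ has at most one edge, and $P_r$ has a single part;
\item $P_i$ arises from $P_{i-1}$ by uniting disjoint pairs of parts, and $|P_i|\le\frac{11}{12}|P_{i-1}|$;
\item every part has at most $\omega$ boundary vertices.
\end{itemize}
\end{definition}

The following is a standard construction (compare~\cite{AHLT05}), which we include for completeness.

\begin{lemma}\label{lem:contract}
If $S$ is a tree, or more generally has bounded treewidth, then a contraction of bounded width with $|P_0|=O(|V(S)|)$ can be found in linear time.
\end{lemma}
\begin{proof}
First let $S$ be a tree. We maintain a tree $Q$, initially $S$, whose edges represent the current parts. The invariant is that a vertex shared by two parts is an end of both representing edges. This gives width 2.

Call two edges $uv,vz$ of $Q$ \emph{mergeable} if $v$ has degree two, or if one of $u,z$ is a leaf. In the first case we merge them by replacing them with $uz$, and otherwise by deleting that leaf. The removed vertex lies on no third edge, so the invariant is kept. In each round we choose a maximal family of edge-disjoint mergeable pairs and merge them all. These merges do not interfere with each other, and a round takes time $O(|E(Q)|)$.

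Suppose that $Q$ has at least two edges. More than half of its vertices have degree at most two. By maximality, each vertex of degree two is an end of a chosen edge. Likewise, a leaf whose edge is not chosen is adjacent to an end of a chosen edge, and no two such leaves have the same neighbor. A chosen pair spans three vertices, so it accounts for at most six vertices of degree at most two. Hence at least $|E(Q)|/12$ pairs are chosen, and the total time is linear.

For bounded treewidth, compute a tree decomposition of bounded width with $O(|V(S)|)$ nodes in linear time~\cite{Bod96}. For each edge $e$ of $S$, attach a pendant edge to a node whose bag contains the ends of $e$. Contract the resulting tree, and replace each part by the set $C$ of edges of $S$ whose pendant edges it contains. If $v\in\partial C$, then two edges at $v$ have their pendant edges inside and outside the part, respectively. The path between these pendant edges passes through a boundary node of the part, and the bag of that node contains $v$. So $\partial C$ is covered by two bags.
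\end{proof}

\section{EPT-sum can be Approximated within $1+\eps$ in Time $O(n\log n)$}

Let $0<\eps\le1$, and put
\[
k=\lceil4/\eps\rceil,\qquad \theta=1+1/k,\qquad L=k^2 .
\]
Then $\theta^3\le1+\eps$ and $2\le\theta^L\le e^k$. We assign labels from the top down, $L$ values at a time. Within one such window, the label $-\infty$ means that the edge is left for later.

\begin{definition}[Window]
A labeling $g$ is \emph{in window $p$} if its values lie in $\{-\infty,p+1,\dots,p+L\}$. The \emph{levels} of the window are the integers $j$ with $p\le j<p+L$. Such a labeling is \emph{$\gamma$-feasible} if, at every level $j$, each component of $\{g\le j\}$ has weight at most $\theta^j+\gamma$. We write $\eta_p=\theta^p/(2k)$.
\end{definition}

The constant labeling $p+L$ is always 0-feasible. The point of the next lemma is that the total weight is within a constant factor of every threshold in the window, so that coarse rounding suffices.

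\begin{lemma}\label{lem:window}
Let $S$ be a graph of weight at most $\theta^{p+L+1}$, given with a contraction of fixed width $\omega$. In time $2^{O(k^3)}|P_0|$ one can find an $\eta_p$-feasible labeling of $E(S)$ in window $p$ whose price is at most that of every 0-feasible one.
\end{lemma}
\begin{proof}
Put $\delta=\eta_p/\theta^{p+L+1}$, so that $1/\delta=2^{O(k)}$. Define
\[
\delta_i=\frac{\delta}{2\omega i^2}\quad(i\ge1),\qquad \Delta_i=\omega(\delta_1+\dots+\delta_i)<\delta\quad(i\ge0).
\]

Let $g$ be a labeling of a part $C$ in window $p$, and let $j$ be a level. A component of $\{g\le j\}$ is \emph{open} if it meets $\partial C$, and \emph{closed} otherwise. The \emph{load} of an open component is the weight of its vertices outside $\partial C$. The \emph{pattern} of $g$ records, for each level, the sets in which the open components meet $\partial C$. There are $2^{O(L)}$ patterns, and at most $\omega$ loads per level. We call $g$ \emph{admissible} if, at each level $j$, every closed component has weight at most $\theta^j+\eta_p$.

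Suppose that $C$ is the union of two parts $C',C''$ with labelings $g',g''$. Their closed components remain closed components of $g'\cup g''$. Every other component of $g'\cup g''$ is obtained by gluing open components at shared boundary vertices. The two patterns determine which components are glued, and which vertices of $\partial C'\cup\partial C''\supseteq\partial C$ the result contains. Consequently:
\begin{quote}
$(*)$ The patterns of $g'$ and $g''$ determine the pattern of $g'\cup g''$. The weight of a glued component, and its load if it is open, equal the sum of the loads of its constituents plus a term that depends only on the two patterns.
\end{quote}

We compute a list of admissible labelings for each part. For a part of $P_0$, the list contains all of them. A part that is unchanged in a round keeps its list. For a new part $C=C'\cup C''$ of $P_i$, we proceed as follows.
\begin{enumerate}
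\item Form $g'\cup g''$ for all $g'$ and $g''$ in the two lists, and discard the inadmissible results.
\item Group the others by their pattern and by the values $\lfloor y/(\delta_iw^\circ(C))\rfloor$ of all their loads $y$. If $w^\circ(C)=0$, all loads vanish and we group by pattern alone.
\item Keep one labeling of least price from each group.
\end{enumerate}

\begin{claim}\label{cl:list}
Let $g^*$ be 0-feasible on $S$, and let $C\in P_i$. The list of $C$ contains a labeling that has the same pattern as $g^*|_C$, has no greater price, and whose loads at each level differ from those of $g^*|_C$ by at most $\Delta_iw^\circ(C)$ in total absolute value.
\end{claim}
\noindent\emph{Proof of claim.} For $i=0$ take $g^*|_C$ itself. For an unchanged part there is nothing to prove. Let $C=C'\cup C''$, and let $g',g''$ be given by induction. By $(*)$, the labeling $g'\cup g''$ has the pattern of $g^*|_C$, and the glued components of these two labelings correspond to each other. At each level, their weights differ in total by at most
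\[
\Delta_{i-1}\bigl(w^\circ(C')+w^\circ(C'')\bigr)\le\Delta_{i-1}w^\circ(C)\le\delta\,\theta^{p+L+1}=\eta_p,
\]
and the same holds for the loads of the open ones. Components of $g^*|_C$ at level $j$ have weight at most $\theta^j$, and $g',g''$ are admissible. Hence $g'\cup g''$ is admissible. Its price is at most that of $g^*|_C$. Passing to the labeling kept from its group does not raise the price, and changes each of the at most $\omega$ loads of a level by at most $\delta_iw^\circ(C)$. This proves the claim.

\medskip
The last part $E(S)$ has no boundary, so for it admissible means $\eta_p$-feasible. By Claim~\ref{cl:list}, the cheapest labeling in its list is as required.

We store a labeling as its pattern, its loads, its price and two pointers. By $(*)$, combining two of them takes time $O(L)$. A list in round $i\ge1$ has at most $2^{O(L)}(1+1/\delta_i)^{\omega L}=2^{O(k^3)}i^{O(k^2)}$ entries. The total time is therefore at most
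\[
2^{O(k^3)}|P_0|\sum_{i\ge0}(11/12)^i(i+1)^{O(k^2)}=2^{O(k^3)}|P_0|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:scheme}
Given a tree $G$ with arbitrary non-negative vertex and edge weights, and $0<\eps\le1$, one can compute an EPT of cost at most $(1+\eps)\EPTsum(G)$ in time $2^{O(1/\eps^3)}\,n\log n$.
\end{theorem}
\begin{proof}
For each shift $\sigma\in\{0,\dots,L-1\}$ we compute a labeling $h_\sigma$. Let $F$ be the set of edges not yet labeled, initially $E(G)$. Start with the least $p\equiv\sigma\pmod L$ such that $\theta^{p+L}$ is at least the weight of $G$, which we may assume to be positive. \emph{Stage $p$} consists of the following steps.
\begin{enumerate}
\item For each component $S$ of $F$, find a $2\eta_p$-feasible labeling $g$ of $E(S)$ in window $p$ whose price is at most that of every 0-feasible one.
\item For each edge with $g(e)\ne-\infty$, set $h_\sigma(e)=g(e)$ and remove $e$ from $F$.
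\item If all components of $F$ have weight 0, label their edges $-\infty$ and stop. Otherwise go to stage $p-L$.
\end{enumerate}
We take the cheapest of the $L$ labelings $h_\sigma$ and output its EPT from Lemma~\ref{lem:labels}(b).

\medskip\noindent\textbf{Feasibility.}
For $j\ge p$ we have $\theta^j+2\eta_p\le\theta^{j+1}$. Taking $j=p$, we see that after stage $p$ each component of $F$ has weight at most $\theta^{p+1}$. So the procedure stops. Moreover, at the start of stage $p$ each component has weight at most $\theta^{p+L+1}$, and step~1 can be carried out by Lemmas~\ref{lem:contract} and~\ref{lem:window}.

Stages before $p$ assign labels above $p+L$, and stages after $p$ assign labels at most $p$. Hence, for a level $j$ of window $p$, the components of $\{h_\sigma\le j\}$ are those of the sets $\{g\le j\}$ in stage $p$. They have weight at most $\theta^{j+1}$. For $j$ above all the windows this bound follows from the choice of the first stage, and for $j$ below them it follows from the stopping rule. Thus Lemma~\ref{lem:labels}(b) applies to $h_\sigma$.

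\medskip\noindent\textbf{Cost.}
Let $h^*$ be as in Lemma~\ref{lem:labels}(a). On a component $S$ in stage $p$, define
\[
g^*(e)=\begin{cases}-\infty&\text{if }h^*(e)\le p,\\ \min(h^*(e),p+L)&\text{otherwise.}\end{cases}
\]
At each level $j$ we have $\{g^*\le j\}=\{h^*\le j\}\cap E(S)$, so $g^*$ is 0-feasible and $\price(g)\le\price(g^*)$.

An edge $e$ contributes $x_e\theta^{h^*(e)}$ to $\price(g^*)$ if $p<h^*(e)\le p+L$, which happens for at most one stage. It contributes $x_e\theta^{p+L}$ if $p+L<h^*(e)$, and nothing otherwise. Summing over the stages gives
\[
\price(h_\sigma)\le\sum_e x_e\Bigl(\theta^{h^*(e)}+\sum_{\substack{j<h^*(e)\\ j\equiv\sigma\ (\mathrm{mod}\ L)}}\theta^j\Bigr).
\]
Since $\sum_{j<h^*(e)}\theta^j=k\,\theta^{h^*(e)}$, the average of the right-hand side over $\sigma$ is $(1+k/L)\price(h^*)=\theta\cdot\price(h^*)$. By both parts of Lemma~\ref{lem:labels}, the output costs at most $\theta^3\,\EPTsum(G)\le(1+\eps)\EPTsum(G)$.

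\medskip\noindent\textbf{Running time.}
The number of stages depends on the range of the weights. To remove this dependence, we perform step~1 on a compressed tree.

Call a vertex $v$ \emph{active} in stage $p$ if $\eta_p/n<w_v\le\theta^{p+L+1}$. Since $\theta^L\ge2$, each vertex is active in $O(\log(kn))$ stages. A \emph{terminal} is an active vertex or a neighbor of one in $G$. The degrees of $G$ sum to less than $2n$, so the number of terminals, summed over all stages, is $O(n\log(kn))$.

A component $S$ of $F$ has no vertex heavier than $\theta^{p+L+1}$. Its inactive vertices therefore weigh at most $\eta_p$ in total. If $S$ has no active vertex, the constant labeling $-\infty$ satisfies step~1, and no work is needed. In particular, stages without active vertices are skipped.

Otherwise, with $G$ rooted once and for all, take the terminals in $S$ together with their pairwise lowest common ancestors. Join each of these vertices to its nearest proper ancestor among them. This gives a tree $S'$ whose size is linear in the number of terminals of $S$. Its edges represent edge-disjoint paths of $S$, and every edge of $S$ with an active end is itself an edge of $S'$. Vertices keep their weights, and each edge of $S'$ gets the least edge weight on its path. Apply Lemma~\ref{lem:window} to $S'$ to obtain $g'$. Give one edge of least weight on each path the label that $g'$ gives to the path, and give all other edges of $S$ the label $-\infty$. Call this labeling $g$.

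\begin{claim}
The labeling $g$ satisfies step~1.
\end{claim}
\noindent\emph{Proof of claim.} Take any 0-feasible labeling of $S$, and give each edge of $S'$ the largest label on its path. The result is 0-feasible on $S'$ and has no greater price. As $\price(g)=\price(g')$, the price condition follows.

Let $K$ be a component of $\{g\le j\}$ at a level $j$. An active vertex of $K$ lies on an edge of $K$, and that edge belongs to $\{g'\le j\}$. The path between two active vertices of $K$ is a union of paths represented in $S'$, and all of these have label at most $j$. So the active vertices of $K$, if any, lie in a single component of $\{g'\le j\}$, and weigh at most $\theta^j+\eta_p$. The inactive ones add at most $\eta_p$. This proves the claim.

\medskip
It remains to build the trees $S'$. Sorting the weights identifies the stages that have active vertices. One preorder traversal of $G$, which appends each vertex to the lists of the stages in which it or a neighbor is active, produces all terminal lists in preorder in time $O(n\log(kn))$. We maintain names for the components of $F$ by renaming the smaller side whenever an edge is removed, in total time $O(n\log n)$~\cite{ES81}. Each terminal list can then be split by component in linear time.

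Lowest common ancestor queries take constant time after linear preprocessing~\cite{BF00}. Hence $S'$ is built in one pass over its terminals in preorder, keeping the current root path on a stack. A least-weight edge on the path between two vertices is also found in constant time: it is their lowest common ancestor in the EPT that cuts the edges in order of increasing weight.

Each shift thus takes time $2^{O(k^3)}n\log(kn)$, and there are $k^2$ shifts.
\end{proof}

\begin{corollary}\label{cor:tw}
Fix $\eps>0$. On connected graphs of bounded treewidth, with arbitrary edge weights and integer vertex weights of total $W\ge1$, EPT-sum has a $(1+\eps)$-approximation in time $O(n\log(nW))$.
\end{corollary}
\begin{proof}
The arguments for feasibility and cost did not use that $G$ is a tree. Perform step~1 directly by Lemmas~\ref{lem:contract} and~\ref{lem:window}, in time $O(n)$ per stage. The procedure stops at the latest when $\theta^{p+1}<1$, so there are $O(1+\log W)$ stages.
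\end{proof}

A VPT of a connected graph $G$ has a vertex $v$ as its root, and VPTs of the components of $G\setminus v$ as its subtrees. Given query costs $c_v\ge0$, its cost is $\sum_v c_v\,w(T[v])$, where $w(T[v])$ is the weight of all vertices in the subtree of $v$, including $v$.

\begin{corollary}\label{cor:vpt}
Corollary~\ref{cor:tw} also holds for minimum-cost VPTs with arbitrary query costs.
\end{corollary}
\begin{proof}
Label vertices instead of edges, with price $\sum_vc_v\theta^{h(v)}$. Add a loop at every vertex, and let every edge inherit the largest label of its ends. The components of $\{h\le j\}$ are then exactly the components of the subgraph induced by the vertices of label at most $j$. Lemma~\ref{lem:labels} holds with the same proof, removing vertices in place of edges. Lemma~\ref{lem:contract} is unaffected by loops.

In Lemma~\ref{lem:window}, a labeling of a part $C$ now labels $V(C)$. Its pattern also records the labels on $\partial C$, and its price counts only the interior vertices. Two labelings are combined only if they agree on their common vertices. There are still $2^{O(L)}$ patterns. The price of a union is the sum of the two prices plus a term determined by the patterns, so the induction in Claim~\ref{cl:list} is unchanged.

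Finally, run the stages on the components of the subgraph induced by the unlabeled vertices. The arguments for feasibility and cost apply as written, with sums over vertices.
\end{proof}

\section{EPT-sum is NP-hard on Unweighted Trees}

In this section all edge weights are 1 and all vertex weights are positive integers. Polynomially bounded vertex weights can be simulated by leaves. This is known from~\cite{HBBPT21}, and we give a short proof of the form we need.

\begin{lemma}\label{lem:leaves}
Let $G^+$ be the unweighted tree obtained from a vertex-weighted tree $G$ by attaching $w_v-1$ new leaves to each vertex $v$. Then
\[
\EPTsum(G^+)=\EPTsum(G)+\sum_{v\in V(G)}\Bigl(\binom{w_v+1}{2}-1\Bigr).
\]
\end{lemma}
\begin{proof}
Among the optimal EPTs of $G^+$, take one that minimizes the total depth of the old edges. Suppose that a new edge $f$ is the parent of an old edge $e$, and that $f$ is cut in a part with $s$ vertices. The two cuts cost $s+(s-1)$. Cutting $e$ first and then $f$ costs at most as much and leaves the same three parts. It moves $e$ up and moves no old edge down, a contradiction.

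So no new edge is an ancestor of an old one. The EPTs with this property are the EPTs of $G$ with each leaf $v$ replaced by an EPT of a star on $w_v$ vertices. Every EPT of that star costs $2+3+\dots+w_v$.
\end{proof}

\begin{definition}[Spider]
A \emph{spider} has a center of weight 1, to which short and long legs are attached. A \emph{short leg} is a single leaf. A \emph{long leg} $\ell$ consists of an inner vertex of weight $b_\ell$, adjacent to the center, and an outer leaf of weight $a_\ell>b_\ell$, adjacent to the inner vertex.

For a set $Y$ of long legs, the \emph{pieces} of $Y$ are the short legs, the whole legs in $Y$, and the two single vertices of each long leg outside $Y$. Let $N_Y(t)$ be the number of pieces of weight at least $t$.
\end{definition}

\begin{lemma}\label{lem:spider}
The EPT-sum of a spider is the minimum over $Y$ of
\[
\cost(Y)=\sum_{t\ge1}\binom{N_Y(t)+1}{2}+\sum_{\ell\in Y}(a_\ell+b_\ell)+N_Y(1).
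\]
\end{lemma}
\begin{proof}
Given an EPT, let $Y$ be the set of long legs whose edge at the center is cut before their other edge. The search path of the center removes the pieces of $Y$ one at a time. Let their weights be $y_1,y_2,\dots$, in this order. The center has depth $N_Y(1)$. The vertices of the $j$th piece have depth $j$, or $j+1$ if the piece is a leg in $Y$. So the cost is $\sum_jjy_j+\sum_{\ell\in Y}(a_\ell+b_\ell)+N_Y(1)$.

For fixed $Y$, this is smallest when the weights $y_j$ are non-increasing. That order can be realized, because $a_\ell>b_\ell$ puts each outer vertex before its inner vertex. For that order, $\sum_jjy_j=\sum_{t\ge1}(1+2+\dots+N_Y(t))$.
\end{proof}

Adding a leg $\ell$ to $Y$ lowers $N_Y$ by one on $\{1,\dots,b_\ell\}$, and raises it by one on
\[
I_\ell=\{a_\ell+1,\dots,a_\ell+b_\ell\}.
\]
Since the cost is quadratic in $N_Y$, the legs interact in two separate ranges of weights. In the reduction below, overlaps in the upper range force the three legs of a triple to act together. The lower range checks that each element is covered exactly once.

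\begin{theorem}\label{thm:hard}
Computing EPT-sum is strongly NP-hard on vertex-weighted trees of diameter four, and NP-hard on unweighted trees of diameter six.
\end{theorem}
\begin{proof}
We reduce from \textsc{3-Dimensional Matching}, which is NP-complete~\cite{Karp72}. An instance consists of $m$ triples $(\xi_{\tau,1},\xi_{\tau,2},\xi_{\tau,3})\in\{1,\dots,q\}^3$, indexed by $\tau=1,\dots,m$. Triple $\tau$ \emph{covers} the three \emph{elements} $(i,\xi_{\tau,i})$. The question is whether some set of triples covers each of the $3q$ elements exactly once. Let $d(i,\xi)$ be the number of triples that cover $(i,\xi)$. We may assume that it is always positive, so $q\le m$.

\medskip\noindent\textbf{Construction.}
Let $M=\kappa m$, where $\kappa$ is a sufficiently large even constant. The constants in the error terms $O(m)$, $O(M)$ and $O(mM)$ below do not depend on $\kappa$. Encode the elements by the distinct even integers
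\[
\beta(i,\xi)=4M^2+(3-i)M+2\xi<8M^2 .
\]
The spider has $M$ short legs of weight $8M^2$. It has a long leg $(\tau,i)$ for each triple $\tau$ and each $i\in\{1,2,3\}$, with weights
\[
b_{\tau,i}=\beta(i,\xi_{\tau,i}),\qquad a_{\tau,i}=A_\tau+2(i-1)M^2 .
\]
The integers $A_\tau$ are fixed below.

Write $Y_\tau=\{i:(\tau,i)\in Y\}$. We intend $Y_\tau=\{1,3\}$ for a chosen triple, and $Y_\tau=\{2\}$ for any other triple. For a perfect matching, the number of legs outside $Y$ with inner weight $\beta(i,\xi)$ is then
\[
r(i,\xi)=\begin{cases}1&\text{if }i=2,\\ d(i,\xi)-1&\text{if }i\in\{1,3\}.\end{cases}
\]
Define
\[
R(t)=\sum_{(i,\xi):\,\beta(i,\xi)\ge t}r(i,\xi),\qquad D(t)=M+3m+R(t).
\]
Note that $0\le R(t)\le3m$, and that $D(t)=D(1)$ for $1\le t\le4M^2$. With $(c_1,c_2,c_3)=(6M^2,2M^2,0)$, put
\begin{align*}
\lambda_{\tau,i}&=a_{\tau,i}+\Bigl(3(m-\tau)+\frac32\Bigr)b_{\tau,i}+c_i-1-\sum_{t=1}^{b_{\tau,i}}D(t),\\
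\Phi_\tau(Z)&=\sum_{i\in Z}\lambda_{\tau,i}+\sum_{\substack{i,i'\in Z\\ i<i'}}|I_{\tau,i}\cap I_{\tau,i'}|\qquad\text{for }Z\subseteq\{1,2,3\}.
\end{align*}
The sizes of these intersections do not depend on $A_\tau$. So $\Phi_\tau(\{1,3\})-\Phi_\tau(\{2\})$ equals $A_\tau$ plus an integer that is independent of $A_1,\dots,A_m$. We define $A_\tau$ by the equation
\begin{equation}\label{eq:tie}
\Phi_\tau(\{1,3\})=\Phi_\tau(\{2\}).
\end{equation}

\begin{claim}\label{cl:gadget}
The function $\Phi_\tau$ attains its minimum exactly at $\{2\}$ and $\{1,3\}$. Moreover, $8M^2<A_\tau=O(M^3)$ for all $\tau$, and $A_{\tau+1}>A_\tau+9M^2$ for $\tau<m$.
\end{claim}
\noindent\emph{Proof of claim.} Since $D(t)=M+O(m)$ and $b_{\tau,i}=4M^2+(3-i)M+O(m)$, we have
\begin{align*}
\sum_{t=1}^{b_{\tau,i}}D(t)&=4M^2D(1)+(3-i)M^2+O(mM),\\
\Bigl(3(m-\tau)+\frac32\Bigr)b_{\tau,i}&=\bigl(12(m-\tau)+6\bigr)M^2+O(mM).
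\end{align*}
Put $s_\tau=A_\tau+(12(m-\tau)+6-4D(1))M^2$. Up to errors $O(mM)$, the numbers $\lambda_{\tau,1},\lambda_{\tau,2},\lambda_{\tau,3}$ are
\[
s_\tau+4M^2,\qquad s_\tau+3M^2,\qquad s_\tau+4M^2 .
\]
The interval $I_{\tau,2}$ meets each of $I_{\tau,1}$ and $I_{\tau,3}$ in $2M^2+O(M)$ points, while $|I_{\tau,1}\cap I_{\tau,3}|=O(M)$. Thus \eqref{eq:tie} gives $s_\tau=-5M^2+O(mM)$. Up to errors $O(1/\kappa)$, we obtain the following values:
\[
\begin{array}{c|cccccccc}
Z&\emptyset&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\\hline
\Phi_\tau(Z)/M^2&0&-1&-2&-1&-1&-2&-1&0
\end{array}
\]
For large $\kappa$, this table and the exact equality \eqref{eq:tie} prove the first assertion. The others follow from
\[
A_\tau=\bigl(4D(1)-12(m-\tau)-11\bigr)M^2+O(mM)
\]
and $M+3m\le D(1)\le M+6m$. This proves the claim.

\medskip
In particular $a_\ell>b_\ell$ for every long leg, so we have built a spider, and its total weight is $O(m^4)$ once $\kappa$ is fixed. Let $U_Y(t)$ be the number of long legs $\ell\notin Y$ with $b_\ell\ge t$.

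\begin{claim}\label{cl:identity}
There is a number $\Gamma$, independent of $Y$, such that
\[
\cost(Y)=\Gamma+\sum_{\tau=1}^m\Phi_\tau(Y_\tau)+\frac12\sum_{t=1}^{8M^2}\bigl(U_Y(t)-R(t)\bigr)^2 .
\]
\end{claim}
\noindent\emph{Proof of claim.} Write $\simeq$ for equality up to an additive term independent of $Y$. The sum $\sum_tN_Y(t)$ is the total weight of the legs, and $N_Y(1)=M+6m-|Y|$. Hence
\begin{equation}\label{eq:square}
\cost(Y)\simeq\frac12\sum_{t\ge1}N_Y(t)^2+\sum_{\ell\in Y}(a_\ell+b_\ell-1).
\end{equation}

For $t\le8M^2$ we have $N_Y(t)=M+3m+U_Y(t)$, so $N_Y(t)-D(t)=U_Y(t)-R(t)$. The identity $\frac12N^2=\frac12(N-D)^2+DN-\frac12D^2$ now gives
\begin{equation}\label{eq:low}
\frac12\sum_{t=1}^{8M^2}N_Y(t)^2\simeq\frac12\sum_{t=1}^{8M^2}\bigl(U_Y(t)-R(t)\bigr)^2-\sum_{\ell\in Y}\sum_{t=1}^{b_\ell}D(t).
\end{equation}

For $t>8M^2$ we have $N_Y(t)=N_\emptyset(t)+|\{\ell\in Y:t\in I_\ell\}|$, where $N_\emptyset(t)$ counts the outer vertices of weight at least $t$. The intervals of triple $\tau$ lie in $(A_\tau,A_\tau+9M^2]$. By Claim~\ref{cl:gadget}, they lie above $8M^2$ and are disjoint from the intervals of other triples.

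On $I_{\tau,i}$, the function $N_\emptyset$ counts all $3(m-\tau)$ outer vertices of later triples, and none of earlier ones. It counts the outer vertex of $(\tau,i')$ at exactly $2(i'-i)M^2$ points if $i'>i$, and never if $i'\le i$. So $\sum_{t\in I_{\tau,i}}N_\emptyset(t)=3(m-\tau)b_{\tau,i}+c_i$. Expanding the square yields
\begin{equation}\label{eq:high}
\frac12\sum_{t>8M^2}N_Y(t)^2\simeq\sum_{(\tau,i)\in Y}\Bigl(3(m-\tau)b_{\tau,i}+c_i+\frac{b_{\tau,i}}2\Bigr)+\sum_{\tau=1}^m\sum_{\substack{i,i'\in Y_\tau\\ i<i'}}|I_{\tau,i}\cap I_{\tau,i'}|.
\end{equation}
Substituting \eqref{eq:low} and \eqref{eq:high} into \eqref{eq:square} proves the claim.

\medskip
Let $B=\Gamma+\sum_\tau\Phi_\tau(\{2\})$. It is computable in polynomial time, since Claim~\ref{cl:identity} with $Y=\emptyset$ determines $\Gamma$. By Claims~\ref{cl:gadget} and~\ref{cl:identity}, we have $\cost(Y)\le B$ if and only if
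\begin{enumerate}
\item[(i)] every $Y_\tau$ is $\{1,3\}$ or $\{2\}$, and
\item[(ii)] $U_Y(t)=R(t)$ for $1\le t\le8M^2$.
\end{enumerate}
The sets $Y$ satisfying (i) correspond bijectively to the sets of triples, where $\tau$ is chosen if $Y_\tau=\{1,3\}$. As the numbers $\beta(i,\xi)$ are distinct, (ii) says that exactly $r(i,\xi)$ legs outside $Y$ have inner weight $\beta(i,\xi)$, for every element $(i,\xi)$. For $i=2$ these legs belong to the chosen triples that cover the element. For $i\in\{1,3\}$ they belong to the unchosen ones. In both cases the condition is that exactly one chosen triple covers the element.

By Lemma~\ref{lem:spider}, the spider thus has EPT-sum at most $B$ if and only if a perfect matching exists. It has diameter four and polynomially bounded weights. Lemma~\ref{lem:leaves} turns it into an equivalent unweighted instance of diameter six with $O(m^4)$ vertices.
\end{proof}

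The diameter six is best possible unless $\mathrm P=\mathrm{NP}$. An unweighted tree of diameter at most five is $G^+$ for a weighted tree $G$ of diameter at most three, and EPT-sum is computable in polynomial time on such trees~\cite{CJLM11}.

\begin{corollary}\label{cor:nofptas}
EPT-sum has no FPTAS on unweighted trees unless $\mathrm P=\mathrm{NP}$. Under the Exponential Time Hypothesis, there is a constant $c>0$ such that it has no approximation scheme with running time $2^{O(1/\eps^{c})}n^{O(1)}$.
\end{corollary}
\begin{proof}
The cost of an EPT of an unweighted tree is an integer less than $n^2$, so a $(1+n^{-2})$-approximation is exact. This proves the first statement. By Theorem~\ref{thm:hard}, a 3-SAT instance with $\nu$ variables reduces to a tree with $O(\nu^{d})$ vertices, for some constant $d$. A scheme with $c=1/(4d)$ would decide it in time $2^{O(\sqrt\nu)}$.
\end{proof}

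\section{Conclusion}

The minimum average search time in a tree can be approximated within any fixed ratio above 1 in time $O(n\log n)$, whatever the frequencies and the query costs. Computing it exactly is NP-hard even without weights.

By Corollary~\ref{cor:nofptas}, a factor exponential in a power of $1/\eps$ is probably unavoidable, but we have not determined the right power. Our constants are large, and the balanced cut algorithm remains the practical choice for unit query costs. Its exact ratio on unweighted trees, which lies between $65/58$ and $3/2$~\cite{Hog24}, is not settled here. Neither is the ratio of recursive sparsest cut on trees with edge weights only, since Observation~\ref{obs:greedy} uses both kinds of weights.

Finally, it would be interesting to know whether Corollary~\ref{cor:tw} extends to planar graphs.

\end{document}
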